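\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title[Existence of principal curves and surfaces]{Existence of principal curves and surfaces in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set is self-consistent for a probability measure if each of its points is the barycenter of the mass that projects onto it. In 1989 Hastie and Stuetzle asked which distributions have a self-consistent curve. We obtain such curves, with no length penalization, by maximizing the mean squared distance under a topological constraint. Consider a rapidly decreasing density that is continuous and positive on an open convex subset of $\RR^d$ and zero elsewhere. If it is centrally symmetric, we prove that it has a simple self-consistent curve, of class $C^{1,1}$ outside a closed set that receives no mass. It also has a self-consistent set of each dimension $1\le k\le d-1$, rectifiable and twice differentiable almost everywhere for the projected measure. For $k=d-1$ no symmetry is needed.
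\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in $\RR^d$, $d\ge2$, with law $\rho=f\dd x$. If $\Sigma\subset\RR^d$ is closed and nonempty, almost every $x$ has a unique nearest point $\pi(x)\in\Sigma$. The set $\Sigma$ is \emph{self-consistent} if
\begin{equation}\label{SC}\tag{$SC$}
 \mathbb E\,[\,X\mid \pi(X)\,]=\pi(X)\quad\text{almost surely.}
\end{equation}
This says that $\Sigma$ is a critical point of
\[
 J(\Sigma)=\int_{\RR^d}\dist(x,\Sigma)^2\dd\rho(x)=W_2^2(\rho,\nu),\qquad \nu=\pi_\sharp\rho .
\]
Hastie and Stuetzle \cite{HS} called a smooth simple curve satisfying \eqref{SC} a \emph{principal curve}, defined principal surfaces likewise, and asked for which distributions they exist.

The published examples that we know of are special. They include the principal axes of elliptical laws, circles for rotationally invariant laws \cite{HS,TF}, and curves for some uniform laws in the plane \cite{DS2}. The differential equation of a smooth principal curve is derived in \cite{DS1} for $d=2$ and in \cite{BBGS} for general $d$. Minimizing $J$ is of no use, since its infimum over curves is zero. In fact Duchamp and Stuetzle \cite{DS1} showed that planar principal curves are saddle points.

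For lack of an existence theorem, K\'egl et al.\ \cite{KKLZ} replaced \eqref{SC} by the minimization of $J$ under a length constraint. The average distance problem \cite{BS} and the Wasserstein-$\HH^1$ problem of Chambolle, Duval and Machado \cite{CDM} also owe their solutions to a length term. Much is now known about these solutions, see for instance \cite{Ma,OB}. They do not answer the original question: Delattre and Fischer \cite{DF} proved that a length-constrained minimizing curve with $J>0$ is never self-consistent.

Here we remove the length term and \emph{maximize} $J$. Since
\[
 J(\Sigma)=\int_0^\infty 2t\,\bigl(1-\rho(\{\dist(\cdot,\Sigma)\le t\})\bigr)\dd t,
\]
this amounts to minimizing an average of the masses of the tubular neighborhoods of $\Sigma$. Under a suitable topological constraint it is a nonlocal Plateau problem. Maximizers are easy to find. The difficulty is that $J$ is continuous for the convergence of sets and controls no Hausdorff measure, so a limit of curves could a priori be a continuum of any dimension.

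Throughout the paper we assume:
\begin{itemize}
\item[(H)] There is an open convex set $\Omega\subset\RR^d$ such that $f$ is continuous and positive in $\Omega$ and vanishes outside $\Omega$. Moreover $\sup_x(1+|x|)^pf(x)<\infty$ for every $p$.
\end{itemize}
This covers log-concave densities, in particular uniform laws on convex bodies, and finite mixtures of nondegenerate Gaussians. The \emph{cell} of a point $y\in\Sigma$ is the closed convex set $N(y)=\{x:|x-y|=\dist(x,\Sigma)\}$.

\begin{definition}\label{def.regular}
A point $y\in\Sigma\cap\Omega$ is a \emph{regular point of dimension $m$} if there is an $m$-dimensional subspace $T$ with the following properties.
\begin{itemize}
\item[(a)] $(\Sigma-y)/r\to T$ in the sense of Kuratowski as $r\to0$.
\item[(b)] $N(y)$ is a neighborhood of $y$ in $y+T^\perp$.
\item[(c)] There is a quadratic map $q:T\to T^\perp$ such that $h=q(s)+o(|s|^2)$ as $y+s+h\to y$ in $\Sigma$, where $s\in T$ and $h\in T^\perp$.
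\end{itemize}
\end{definition}

Our results are collected in the next statement, where $\lambda_1\ge\dots\ge\lambda_d$ are the eigenvalues of the covariance matrix of $\rho$.

\begin{theorem}\label{thm.main}
Let $1\le k\le d-1$, and assume that $f$ is even or that $k=d-1$. Then there is a closed set $\Sigma\subset\RR^d$ with the following properties.
\begin{enumerate}
\item $\Sigma$ is self-consistent and $J(\Sigma)\ge\lambda_1+\dots+\lambda_{d-k}$.
\item The measure $\nu=\pi_\sharp\rho$ is $k$-rectifiable, and $\nu$-almost every point is a regular point of dimension $k$.
\end{enumerate}
If $f$ is even and $k=1$, then $\Sigma$ can be chosen so that in addition:
\begin{enumerate}
\item[(3)] $\Gamma=\Sigma\cap\Omega$ is the image of an odd, continuous, injective and proper map $\RR\to\Omega$, and $\nu(\Gamma)=1$.
\item[(4)] Outside a relatively closed, nowhere dense, $\nu$-negligible subset, $\Gamma$ is locally a $C^{1,1}$ graph. At $\nu$-almost every $y$, its curvature vector $\kappa$ satisfies
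\begin{equation}\label{eq.curvature}
 \int_{N(y)}(x-y)\bigl(1-\kappa\cdot(x-y)\bigr)f(x)\dd\HH^{d-1}(x)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Thus every even density satisfying (H), in every dimension, has a simple self-consistent curve. Every density on $\RR^3$ satisfying (H) has a principal surface in the generalized sense of (1) and (2). No smallness or closeness to a model is assumed.

The theorem falls short of a complete answer to the question of \cite{HS} in two ways. It requires central symmetry when $k<d-1$. It also allows a singular set, whereas \cite{HS} asks for $C^\infty$ curves of locally finite length. Note too that, by the bound in (1), our solutions are nonlinear analogues of the span of the \emph{last} $k$ principal axes.

Several ideas come from elsewhere. Averaged volumes of tubular neighborhoods are used as nonlocal perimeters in \cite{CMP}. For $k=d-1$ we use Lipschitz functions of maximal variance, which Alon, Boppana and Spencer \cite{ABS} studied on graphs and related to signed distances. We also use sections of convex functions, as in the theory of the Monge--Amp\`ere equation \cite{Ca}, a deformation in the manner of Federer and Fleming \cite{FF}, and an improvement of flatness around quadratic polynomials in the spirit of \cite{Sa}.

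Section~\ref{sec.prelim} contains elementary facts on projections. Section~\ref{sec.rect} shows that every self-consistent set is regular almost everywhere, with a dimension that may vary. Section~\ref{sec.exist} introduces the maximization problems and proves (1) and (2). Items (3) and (4) are proved in Sections~\ref{sec.simple} and~\ref{sec.reg}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Convergence of sets}
Closed sets converge in the sense of Kuratowski if their distance functions converge locally uniformly \cite[Chap.~4]{RW}. The closed sets containing the origin form a compact metrizable space, on which $J$ is continuous by dominated convergence. We write $\pm A=A\cup(-A)$. A measure is $m$-rectifiable if it is absolutely continuous with respect to $\HH^m$ and concentrated on countably many Lipschitz images of $\RR^m$.

\subsection{Projections and sections}
Fix a nonempty closed set $\Sigma$ and a Borel selection $\pi$ of nearest points. The function
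\[
 \psi(x)=\tfrac12\bigl(|x|^2-\dist(x,\Sigma)^2\bigr)=\max_{y\in\Sigma}\bigl(x\cdot y-\tfrac12|y|^2\bigr)
\]
is convex, and the nearest points of $x$ belong to $\partial\psi(x)$. By Alexandrov's theorem \cite[Thm.~14.25]{Vi}, for almost every $x$ there is a symmetric matrix $A\ge0$ such that, as $e\to0$,
\begin{equation}\label{eq.alex}
\begin{aligned}
 \psi(x+e)&=\psi(x)+\pi(x)\cdot e+\tfrac12Ae\cdot e+o(|e|^2),\\
 \pi(x+e)&=\pi(x)+Ae+o(|e|).
\end{aligned}
\end{equation}
For a convex combination $\bar y=\sum\theta_jy_j$ we have
\begin{equation}\label{eq.bary}
 |x-\bar y|^2=\sum\theta_j|x-y_j|^2-\sum\theta_j|y_j-\bar y|^2 .
\end{equation}
For $y\in\Sigma$ and $\delta\ge0$ define the \emph{section}
\[
 S(y,\delta)=\{x:|x-y|^2\le\dist(x,\Sigma)^2+\delta^2\}.
\]
It contains $B_\delta(y)$, and $S(y,0)=N(y)$. The function $x\mapsto|x-y'|^2-|x-y|^2$ is affine. Hence sections are convex, and for $\theta\in[0,1]$, $y'\in\Sigma$ and $x\in y+\theta(S(y,\delta)-y)$,
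\begin{equation}\label{eq.shrink}
 |x-y'|^2-|x-y|^2\ge(1-\theta)|y'-y|^2-\theta\delta^2 .
\end{equation}

\begin{lemma}\label{lem.doubling}
For every compact $K\subset\Omega$ there is $c>0$ such that $\rho(y+\frac14(S-y))\ge c\rho(S)$ whenever $y\in K$ and $S$ is a closed convex set containing $y$.
\end{lemma}
\begin{proof}
By (H), the integral $\int_0^Rf(y+r\omega)r^{d-1}\dd r$ is comparable to $\min(R,1)^d$, uniformly for $y\in K$, $|\omega|=1$ and $R\in[0,\infty]$. Now use polar coordinates at $y$.
\end{proof}

\subsection{The first variation}
Let $\xi\in C_c^1(\RR^d;\RR^d)$ and $\Phi_\tau=\mathrm{id}+\tau\xi$. If $x$ has a unique nearest point, the derivative of $\dist(x,\Phi_\tau(\Sigma))^2$ at $\tau=0$ is $-2(x-\pi(x))\cdot\xi(\pi(x))$. By dominated convergence,
\begin{equation}\label{eq.first}
 \frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}J(\Phi_\tau(\Sigma))=-2\int(x-\pi(x))\cdot\xi(\pi(x))\dd\rho(x).
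\end{equation}
Condition \eqref{SC} holds if and only if this integral vanishes for all such $\xi$. It then vanishes for every bounded Borel field $\xi$.

\section{Self-consistent sets are rectifiable}\label{sec.rect}

\begin{theorem}\label{thm.rect}
Let $\Sigma$ be self-consistent. Then $\nu$-almost every point is regular, of some dimension $m\in\{0,\dots,d\}$. The restriction of $\nu$ to the regular points of dimension $m$ is $m$-rectifiable.
\end{theorem}

\begin{proof}
Disintegrate $\rho=\int\rho_y\dd\nu(y)$ along $\pi$. For $\nu$-almost every $y$, the measure $\rho_y$ is concentrated on $N(y)\cap\Omega$ and has barycenter $y$. Then $y\in\Omega$, and
\begin{equation}\label{eq.relint}
 y\text{ is in the relative interior of the convex hull of }\supp\rho_y\subset N(y).
\end{equation}
Let $E$ be a Borel set of full $\rho$-measure whose points $x$ satisfy \eqref{eq.alex}, project to such a point $y$, and belong to $\supp\rho_y$.

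\emph{Step 1: tangent planes.} Let $x\in E$, $y=\pi(x)$, and let $T$ be the range of $A$. By \eqref{eq.alex}, every point of $T$ is a limit of points of $(\Sigma-y)/r$.

Conversely, \eqref{eq.relint} gives $\theta>0$ with $y-\theta(x-y)\in N(y)$. This means that $-2\theta(x-y)\cdot(y'-y)\le|y'-y|^2$ for all $y'\in\Sigma$. Let $e\in\ker A$ be a unit vector. From $\psi(x+\tau e)\ge(x+\tau e)\cdot y'-\frac12|y'|^2$ and \eqref{eq.alex} we get
\[
 \tau e\cdot(y'-y)\le\tfrac12|y'-y|^2-(x-y)\cdot(y'-y)+o(\tau^2)\le C|y'-y|^2+o(\tau^2).
\]
Take $\tau=\pm K|y'-y|$, let $y'\to y$, and then let $K\to\infty$. We obtain $e\cdot(y'-y)=o(|y'-y|)$. This proves (a). In particular $T=T(y)$ depends only on $y$, and $N(y)\subset y+T(y)^\perp$.

\emph{Step 2: cells.} Split $E$ into finitely many Borel parts, according to the rank $m$ of $A$ and to a choice of $m$ coordinates for which the principal minor of $A$ is nonzero. Fix one part $E'$, and write $x=(x',z)$ and $y=(s,h)$ in $\RR^m\times\RR^{d-m}$. For $y\in\pi(E')$, the plane $T(y)$ is a graph over $\RR^m$.

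The map $\Theta(x)=(s(\pi(x)),z)$ is differentiable at each point of $E'$, with nonzero Jacobian. So $E'$ is a countable union of measurable sets on which $\Theta$ is Lipschitz, and the area formula \cite[3.1.8, 3.2.3]{Fe} gives
\begin{equation}\label{eq.area}
 |\Theta(B)|=0\ \Longrightarrow\ |B|=0\qquad\text{for measurable }B\subset E'.
\end{equation}
Let $B$ be the set of $x\in E'$ such that the affine hull of $\supp\rho_{\pi(x)}$ has dimension less than $d-m$. By (a), each $y\in\pi(E')$ is isolated among the points of $\Sigma$ with the same coordinate $s$. So there are countably many such $y$ over a given $s$, and the fiber of $\Theta(B)$ over $s$ lies in countably many proper affine subspaces of $\RR^{d-m}$. By Fubini's theorem and \eqref{eq.area}, $|B|=0$. Together with \eqref{eq.relint}, this proves (b) at $\pi(x)$ for almost every $x\in E'$. It also shows that the $z$-projection of $N(\pi(x))$ has nonempty interior.

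\emph{Step 3: second order.} The cases $m=0$ and $m=d$ are now clear, so let $0<m<d$. The function $U(s,z)=\sup_{x'}(x'\cdot s-\psi(x',z))$ is convex in $s$. If $y=(s,h)$ and $(x',z)\in N(y)$, then $y\in\partial\psi(x',z)$, and therefore
\begin{equation}\label{eq.legendre}
 U(s,z)=\tfrac12|y|^2-z\cdot h .
\end{equation}
Fix $j\ge1$ and affinely independent rational points $z_0,\dots,z_{d-m}$. Let $Y$ be the set of $y\in\pi(E')$ such that $N(y)$ contains $B_{1/j}(y)\cap(y+T(y)^\perp)$ and its $z$-projection contains every $z_l$. Countably many such sets $Y$ contain $\pi(x)$ for almost every $x\in E'$. By \eqref{eq.legendre}, $Y$ is the graph, over some set $P\subset\RR^m$, of a map $H$ whose components are linear combinations of the convex functions $U(\cdot,z_l)$.

Let $P'$ consist of the points of outer density one of $P$ near which all the $U(\cdot,z_l)$ are finite and at which they satisfy Alexandrov's theorem. Then $|P\setminus P'|=0$. By \eqref{eq.area}, the points of $E'$ that project above a null set of $\RR^m$ form a null set. This proves rectifiability, and it remains to check (c) above $P'$. At such points, $T(y)$ is the graph of $DH(s)$.

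Let $y=(s,H(s))$ with $s\in P'$, and let $p$ be the second-order Taylor polynomial of $H$ at $s$. Let $y'=(s',h')\in\Sigma$, with $r=|y'-y|\to0$. Choose $s''\in P'$ with $|s''-s'|=o(r)$, and set $y''=(s'',H(s''))$. By (a), $|y''-y'|=o(r)$. The ball contained in $N(y'')$ gives
\[
 \dist(y'-y'',T(y''))\le\tfrac j2|y'-y''|^2=o(r^2).
\]
Since $H(s'')=p(s'')+o(r^2)$ and $DH(s'')=Dp(s'')+o(r)$, it follows that
\[
 h'=H(s'')+DH(s'')(s'-s'')+o(r^2)=p(s')+o(r^2).
\]
Writing the graph of $p$ as a graph over $T(y)$ yields (c).
\end{proof}

\section{Existence of self-consistent sets of prescribed dimension}\label{sec.exist}

\subsection{Even densities}
Assume that $f$ is even. For an odd, proper, Lipschitz map $\phi:\RR^k\to\RR^d$, let $E(\phi)$ be the support of the restriction of $\HH^k$ to $\phi(\RR^k)$. Let $\A_k$ be the Kuratowski closure of the family of all the sets $E(\phi)$. We consider
\begin{equation}\label{Pk}\tag{$P_k$}
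 \max_{\Sigma\in\A_k}J(\Sigma).
\end{equation}

\begin{lemma}\label{lem.spheres}
Every $\Sigma\in\A_k$ meets every sphere centered at $0$, and so contains $0$.
\end{lemma}
\begin{proof}
It suffices to show that $\phi(\RR^k)$ has positive $\HH^k$-measure in every open annulus centered at $0$. Otherwise, by the coarea inequality \cite[2.10.25]{Fe}, the set $F=\phi(\RR^k)\cap\partial B_r$ is $\HH^{k-1}$-null for some $r>0$. A random subspace of codimension $k-1$ meets a ball of radius $\eta$ centered on $\partial B_r$ with probability $O(\eta^{k-1})$. Hence some linear map $L:\RR^d\to\RR^{k-1}$ has no zero on $F$. But $V=\phi^{-1}(B_r)$ is a bounded symmetric open neighborhood of $0$ in $\RR^k$, and $\phi(\partial V)\subset F$. By the Borsuk--Ulam theorem, the odd map $L\circ\phi$ has a zero on $\partial V$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop.even}
Problem \eqref{Pk} has a solution, and every solution satisfies items \textup{(1)} and \textup{(2)} of Theorem~\ref{thm.main}.
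\end{proposition}

\begin{proof}
The class $\A_k$ is compact by Lemma~\ref{lem.spheres}, so a solution $\Sigma$ exists. The class contains all $k$-dimensional subspaces, which gives the lower bound on $J$. It is invariant under $\mathrm{id}+\tau\xi$ when $\xi$ is odd and $\tau$ is small, so \eqref{eq.first} vanishes for odd $\xi$. For even $\xi$ it vanishes by the change of variable $x\mapsto-x$. Thus $\Sigma$ is self-consistent.

An atom of $\nu$ has a $d$-dimensional cell, so by Theorem~\ref{thm.rect} it is an isolated point of $\Sigma$. By Lemma~\ref{lem.spheres}, $\nu(\{0\})=0$. It therefore remains to exclude a regular point $y\ne0$ of dimension $m\ne k$. We use the coordinates $(s,h)$ of Definition~\ref{def.regular}, centered at $y$. Signs $\pm$ still refer to the symmetry about the origin.

\emph{Step 1: opening a hole.} For small $\delta$, let $Z=\{|s|<2\delta,\ |h|<\delta\}$ and $\varphi=h-q(s)$. By (c), $|\varphi|<\eta\delta^2$ on $\Sigma\cap\overline Z$, where $\eta=\eta(\delta)\to0$. Set
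\[
 R=\{\delta\le|s|\le2\delta,\ |\varphi|\le\eta\delta^2\}.
\]
We claim that some $\Sigma'\in\A_k$ satisfies
\begin{equation}\label{eq.hole}
 \Sigma'\subset(\Sigma\setminus\pm Z)\cup\pm R .
\end{equation}
Let $E(\phi_i)\to\Sigma$. For large $i$ we have $|\varphi|<\eta\delta^2$ on $E(\phi_i)\cap\overline Z$. We define a Lipschitz map $\Phi_i$ on $Z\cap\{|\varphi|\le\eta\delta^2\}$ in the coordinates $(s,\varphi)$.

If $m<k$, take $(s,\varphi)\mapsto(s,\lambda(s)\varphi)$, where $0\le\lambda\le1$, $\lambda=0$ for $|s|\le\delta$ and $\lambda=1$ for $|s|=2\delta$. The part of $E(\phi_i)\cap Z$ above $\{|s|\le\delta\}$ is sent to an $\HH^k$-null set.

If $m>k$, the $s$-projection of $E(\phi_i)\cap\overline Z$ is compact and null in $T$, so it misses a small ball in $\{|s|<\delta\}$. Take $(s,\varphi)\mapsto(\beta(s),\varphi)$, where $\beta$ is a bi-Lipschitz self-map of $\{|s|\le2\delta\}$ that fixes the boundary and sends this small ball onto $\{|s|<\delta\}$.

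In both cases, interpolate to the identity by a cutoff in $|\varphi|$, so that $\Phi_i=\mathrm{id}$ on $\partial Z$. Extend $\Phi_i$ oddly to $-Z$, and by the identity elsewhere. Then $E(\Phi_i\circ\phi_i)\subset(E(\phi_i)\setminus\pm Z)\cup\pm R$, and any limit of these sets satisfies \eqref{eq.hole}.

\emph{Step 2: the loss.} Let $p\in R$. By (a), $s(p)$ is a convex combination of the $s$-coordinates of points $y_j\in\Sigma$ within $o(\delta)$ of $p$. By (c), the same combination of the $y_j$ is within $o(\delta^2)$ of $p$. So \eqref{eq.bary} gives, uniformly in $p$ and $x$,
\begin{equation}\label{eq.loss}
 |x-p|^2\ge\min_j|x-y_j|^2-o(\delta^2)(1+|x|).
\end{equation}
Suppose that $x=(x',z)$ is closer to $p$ than to $\Sigma$, with $x'\ne0$. Compare $p$ with a point of $\Sigma$ whose coordinates are $s=3\delta x'/|x'|+o(\delta)$ and $h=O(\delta^2)$. This gives $|x'|\le C\delta(1+|z|)$. By (H), the integral of $1+|x|$ over that region with respect to $\rho$ is $O(\delta^m)$. The same holds for $-R$. Hence
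\[
 \int\bigl(\dist(x,\Sigma)^2-\dist(x,\Sigma')^2\bigr)_+\dd\rho=o(\delta^{m+2}).
\]

\emph{Step 3: the gain.} By (b) there is $r>0$ such that $\{0\}\times\overline{B_{2r}}\subset N(y)\cap\Omega$. Let $x=(x',z)$ with $|x'|\le\delta/8$ and $|z|\le r$. Applying \eqref{eq.shrink} at $(0,z)$ with $\theta=1/2$, we get
\[
 |x-y'|^2-|x-y|^2\ge\tfrac12|y'-y|^2-\tfrac\delta4|y'-y|\qquad\text{for }y'\in\Sigma.
\]
The points of $\Sigma\setminus Z$, and the points $y_j$ associated with any $p\in\pm R$, are at distance at least $\delta-o(\delta)$ from $y$. By \eqref{eq.hole} and \eqref{eq.loss}, it follows that $\dist(x,\Sigma')^2\ge\dist(x,\Sigma)^2+\delta^2/5$ for small $\delta$. These points $x$ have mass at least $c\delta^m$. So $J(\Sigma')>J(\Sigma)$, a contradiction.
\end{proof}

\subsection{Hypersurfaces for general densities}
In codimension one, symmetry can be replaced by the requirement that a signed distance have mean zero.

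\begin{proposition}\label{prop.hyper}
Let $u$ maximize $\Var_\rho(u)$ among the $1$-Lipschitz functions on $\RR^d$, with $\int u\dd\rho=0$. Then $\Sigma=\{u=0\}$ satisfies items \textup{(1)} and \textup{(2)} of Theorem~\ref{thm.main} with $k=d-1$.
\end{proposition}

\begin{proof}
A maximizer exists by the Arzel\`a--Ascoli theorem, and linear functions show that $\Var_\rho(u)\ge\lambda_1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.kanto}
 \int uv\dd\rho\le\int u^2\dd\rho\qquad\text{for every $1$-Lipschitz $v$.}
\end{equation}
The function $v_0=\operatorname{sign}(u)\dist(\cdot,\Sigma)$ is $1$-Lipschitz and $|v_0|\ge|u|$. So \eqref{eq.kanto} gives $u=v_0$ in $\Omega$, and $J(\Sigma)=\Var_\rho(u)$.

With $\Phi_\tau$ as in \eqref{eq.first}, the function $v_\tau=\operatorname{sign}(u\circ\Phi_\tau^{-1})\dist(\cdot,\Phi_\tau(\Sigma))$ is $1$-Lipschitz and $|v_\tau-v_0|\le C|\tau|$. Its mean is thus $O(\tau)$, and
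\[
 J(\Phi_\tau(\Sigma))=\Var_\rho(v_\tau)+O(\tau^2)\le J(\Sigma)+O(\tau^2).
\]
So $\Sigma$ is self-consistent, and Theorem~\ref{thm.rect} applies.

At a regular point $y$ of dimension $d$, we would have $u=o(\delta)$ on $B_{2\delta}(y)$. Replace $u$ by $\max(u,\delta-|x-y|)$ in this ball. The new function is $1$-Lipschitz, its second moment is larger by at least $c\delta^{d+2}$, and its mean is $O(\delta^{d+1})$. This contradicts maximality.

If $y$ is regular of dimension at most $d-2$, then $(N(y)\cap\Omega)\setminus\{y\}$ is connected, so $u$ has constant sign on it. On the other hand, \eqref{eq.kanto} says that $u$ is a Kantorovich potential between $u_+\rho$ and $u_-\rho$ for the cost $|x-\bar x|$. By duality \cite[Thm.~5.10]{Vi}, for $\rho$-almost every $x\notin\Sigma$ there is $\bar x\in\Omega$ with $u(x)u(\bar x)<0$ and $|u(x)|+|u(\bar x)|=|x-\bar x|$. The zero of $u$ on $[x,\bar x]$ is a nearest point of both $x$ and $\bar x$. So $u$ takes both signs on $N(\pi(x))\cap\Omega$. Finally, the regular points of dimension less than $d$ are not Lebesgue density points of $\Sigma$, so they form a $\rho$-null set. Hence $\pi(x)$ has dimension $d-1$ for $\rho$-almost every $x$.
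\end{proof}

\section{A solution that is a simple curve}\label{sec.simple}

In this section $f$ is even and $k=1$. Let $J^*$ be the value of \eqref{Pk}. We select a solution by a vanishing length penalization, and show that the approximating paths cannot nearly close large loops.

\subsection{Shortcuts}
For a Lipschitz path $\gamma:[0,L]\to\RR^d$ from $0$ to $\partial B_i$, let $\Sigma_\gamma=\pm\gamma([0,L])$. Truncating a competitor increases $J$, so some such path has $J(\Sigma_\gamma)\ge J^*-1/i$. For $\eps>0$, the functional $J(\Sigma_\gamma)-\eps\,\mathrm{length}(\gamma)$ has a maximizer by the Arzel\`a--Ascoli theorem. For $\eps=\eps_i$ small enough, a unit-speed maximizer $\gamma_i$ satisfies $J(\Sigma_{\gamma_i})\ge J^*-2/i$. Along a subsequence, $\Sigma_{\gamma_i}\to\Sigma$. Prolonging $\gamma_i$ by a radial half-line shows that $\Sigma\in\A_1$. So $\Sigma$ solves \eqref{Pk}.

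Fix $i$, write $\gamma=\gamma_i$, and take sections with respect to $\Sigma_\gamma$. The distance in $\RR^d/\pm$ is $D_0(x,y)=\min(|x-y|,|x+y|)$. For $s<t$ set $\delta=\delta(s,t)=D_0(\gamma(s),\gamma(t))\le t-s$, and
\[
 c(s,t)=\delta^{d+2}+\delta^2\min\bigl\{\rho(S(\gamma(s),\delta)),\ \rho(S(\gamma(t),\delta))\bigr\}.
\]
Let $I$ be a segment of length $\delta$ from $\gamma(s)$ to one of the points $\pm\gamma(t)$. Follow $\gamma$ up to time $s$, then $I$, then $\gamma$ or $-\gamma$ from time $t$. This is a competitor, with associated set
\[
 \Sigma_{s,t}=R_{s,t}\cup\pm I,\qquad R_{s,t}=\pm\gamma([0,s]\cup[t,L]).
\]
By \eqref{eq.bary}, $\dist(x,I)^2\ge\dist(x,\Sigma_\gamma)^2-\delta^2/4$. If $x$ is closer to $I$ than to $\Sigma_\gamma$, it projects to an interior point of $I$. By Pythagoras' theorem, $x\in S(p,\delta)$ for both endpoints $p$ of $I$. The optimality of $\gamma$ and the symmetry of $\rho$ therefore give
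\begin{equation}\label{eq.shortcut}
 \int\bigl(\dist(x,\Sigma_{s,t})^2-\dist(x,\Sigma_\gamma)^2\bigr)_+\dd\rho+\eps(t-s-\delta)\le c(s,t).
\end{equation}
In particular $t-s\le C_i\,\delta(s,t)$. We need a bound that does not depend on $i$.

\subsection{A uniform estimate on loops}
Let $V=-V$ be a bounded open neighborhood of $0$ with $\overline V\subset\Omega$, and let $g=\dist(\cdot,\RR^d\setminus V)$. Then
\[
 D(x,y)=\min\{D_0(x,y),\ g(x)+g(y)\}
\]
is a bounded pseudo-distance, which collapses the complement of $V$ to a point. Let $\Delta(s,t)$ be the $D$-diameter of $\gamma([s,t])$.

\begin{lemma}\label{lem.loops}
There is $C$, depending on $V$ and $\rho$ but not on $i$, such that $\Delta(s,t)^{d+2}\le C\,c(s,t)$ for all $s<t$.
\end{lemma}

\begin{proof}
Let $\mu$ be the infimum of $c/\Delta^{d+2}$ over the pairs with $\Delta>0$. It is positive, since $\Delta\le t-s\le C_i\delta$. Choose $s<t$ with $\Delta>0$ and $c\le2\mu\Delta^{d+2}$. If $\delta>\Delta/8$, then $2\mu\ge8^{-d-2}$ and we are done. Assume that $\delta\le\Delta/8$, and let $M$ be an integer to be fixed.

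The arc $\gamma([s,t])$ has a point at $D$-distance $\frac\Delta4+\frac{j\Delta}{4M}$ from $\gamma(s)$ for each $j=0,\dots,M$. At most one of these points is outside $V$. We keep $M$ of them, $y_j=\gamma(\tau_j)\in V$. They are at mutual distance at least $\Delta/(4M)$, and at $D$-distance at least $\Delta/8$ from $\gamma(s)$ and $\gamma(t)$. Set
\[
 \eta_j=\min\Bigl\{\dist(y_j,R_{s,t}),\frac\Delta{8M}\Bigr\},\qquad G_j=y_j+\tfrac14\bigl(S(y_j,\eta_j)-y_j\bigr).
\]
By \eqref{eq.shrink}, for $x\in G_j$ and $y\in\Sigma_\gamma$,
\[
 |x-y|^2-|x-y_j|^2\ge\tfrac34|y-y_j|^2-\tfrac14\eta_j^2 .
\]
The right side is posit for $y=y_l$ with $l\ne j$, so the sets $G_j$ are disjoint. It is at least $\eta_j^2/2$ for $y\in R_{s,t}$. It is at least $\frac12(\Delta/8)^2$ at the endpoints of $\pm I$, and by \eqref{eq.bary} the left side is then at least $\frac14(\Delta/8)^2$ on $\pm I$. Consequently
\[
 \dist(x,\Sigma_{s,t})^2-\dist(x,\Sigma_\gamma)^2\ge\eta_j^2/4\qquad\text{on }G_j .
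\]
Insert this in \eqref{eq.shortcut}, and use Lemma~\ref{lem.doubling} together with the bound $\rho(S(y_j,\eta_j))\ge\rho(B_{\eta_j}(y_j))\ge\eta_j^d/C$. For at least one $j$ we obtain
\begin{equation}\label{eq.pigeon}
 \eta_j^{d+2}+\eta_j^2\rho(S(y_j,\eta_j))\le\frac{C_1}M\,\mu\,\Delta^{d+2},
\end{equation}
where $C_1$ depends only on $V$ and $\rho$. Fix $M>8^{d+2}C_1$.

Suppose that $\eta_j=\dist(y_j,R_{s,t})$. Then $\eta_j=D_0(y_j,\gamma(\tau))$ for some $\tau\in[0,s]\cup[t,L]$. The interval between $\tau$ and $\tau_j$ contains $s$ or $t$, so its image has $D$-diameter at least $\Delta/8$. The cost $c$ of this new pair is thus at least $\mu(\Delta/8)^{d+2}$. It is also at most the left side of \eqref{eq.pigeon}, which contradicts the choice of $M$. Hence $\eta_j=\Delta/(8M)$, and \eqref{eq.pigeon} yields $\mu\ge M(8M)^{-d-2}/C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,\textup{(3)}]
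Let $Y=(\Sigma\cap\Omega)/\pm$. Given $y\in Y$, choose $V$ containing $y$. If $y'\in Y$ is close to $y$, approximate $y$ and $y'$ by points of $\gamma_i$. By Lemma~\ref{lem.loops}, the arcs between these points have $D$-diameter at most $CD_0(y,y')^{2/(d+2)}+o(1)$. Since $D=D_0$ near $y$, a subsequence of the arcs converges to a continuum in $Y$ that contains $y$ and $y'$ and satisfies the same bound. So $Y$ is locally connected.

The component $Y_0$ of $0$ is therefore open and closed in $Y$. It is not compact. Otherwise its preimage would have a bounded open neighborhood whose boundary misses $\Sigma$, although $\gamma_i$ crosses this boundary for all large $i$.

The one-point compactification of $Y_0$ is a metric continuum that is locally connected except perhaps at one point. Such a continuum is locally connected, hence arcwise connected \cite[5.13, 8.23]{Na}. Take an arc from $0$ to the added point, lift it to $\RR^d$, and extend it oddly. This gives an odd, continuous, injective and proper map $\RR\to\Omega$, with image $\Gamma\subset\Sigma$.

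We claim that $J(\overline\Gamma)\le J^*$. If $\Gamma$ is unbounded, approximate longer and longer initial arcs by polygons, and prolong these radially. In the limit we get an element of $\A_1$ contained in $\overline\Gamma$. If $\Gamma$ is bounded, it accumulates at some $p\in\partial\Omega$. Let $e$ be an outer normal to $\Omega$ at $p$. In the same way we get an element of $\A_1$ contained in $\overline\Gamma\cup\pm(p+\RR_+e)$. By convexity, adding these half-lines does not change the distance function in $\Omega$. The claim follows in both cases.

Since $\overline\Gamma\subset\Sigma$ and $f>0$ in $\Omega$, the two sets have the same distance function in $\Omega$. Thus $\Gamma=\Sigma\cap\Omega$. Regular points belong to $\Omega$, so $\nu(\Gamma)=1$.
\end{proof}

\section{Partial regularity}\label{sec.reg}

We now show that a self-consistent curve is $C^{1,1}$ in a whole neighborhood of each regular point. Maximality is no longer needed.

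\subsection{The blow-up equation}
Let $\Sigma$ be self-consistent, with $\Gamma=\Sigma\cap\Omega$ a properly embedded simple curve. Translate a regular point of dimension one to the origin, and use coordinates $y=(s,h)$ and $x=(x',z)$ in $\RR\times\RR^{d-1}$. Write
\[
 q(s)=\tfrac12\kappa s^2,\qquad N(0)=\{0\}\times N,\qquad w(z)=f(0,z),\qquad Q(z)=1-\kappa\cdot z .
\]
By (a) and (c), $Q\ge0$ on $N$. Below, constants may depend on the chosen point, but not on $\eps$. From (H) we have
\begin{equation}\label{eq.layer}
 \int_{\{0\le Q\le\theta|z|\}}(1+|z|)^2w\dd z\le C\theta\qquad\text{for }0<\theta<1 .
\end{equation}

Fix a small cylinder $Z$ around $0$ such that $|h|\le|s|$ on $\Sigma\cap Z$. The set $\Sigma\cap Z$ contains an arc that is a neighborhood of $0$ in $\Gamma$. By (a), this arc has points with $s>0$ and with $s<0$. So $\Sigma\cap Z$ has \emph{no holes}: its projection covers an interval around $s=0$. Define the excess
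\[
 e(a,r)=r^{-2}\inf_{\ell\text{ affine}}\ \sup\bigl\{|h-q(s)-\ell(s)|:(s,h)\in\Sigma\cap Z,\ |s-a|\le r\bigr\}.
\]

\begin{proposition}\label{prop.excess}
We have $e(a,r)\to0$ as $(a,r)\to(0,0)$, and \eqref{eq.curvature} holds at the origin.
\end{proposition}

We begin with the equation satisfied by blow-ups. Fix a small $\eps>0$. Suppose that $a_i\to0$, $r_i\to0$, and that $\ell_i$ are affine maps whose coefficients tend to $0$. For $(s,h)\in\Sigma\cap Z$ set
\[
 \sigma=\frac{s-a_i}{r_i},\qquad\varphi=\frac{h-q(s)-\ell_i(s)}{r_i^2}.
\]
Suppose also that, with an absolute constant $C_0$,
\begin{equation}\label{eq.growth}
 |\varphi|\le C_0\eps(1+\sigma^2)\qquad\text{for $s$ in a fixed neighborhood of $0$.}
\end{equation}
Along a subsequence, the sets of pairs $(\sigma,\varphi)$ converge to a closed set $\Sigma_\infty$. It satisfies the bound \eqref{eq.growth} and projects onto $\RR$. Let
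\[
 G=\{z\in\operatorname{int}N:Q(z)>4C_0\eps|z|\}.
\]
For $z\in G$, let $U_z$ be the largest convex function on $\RR$ such that $U_z(\sigma)\le\frac12Q(z)\sigma^2-z\cdot\varphi$ on $\Sigma_\infty$. Set $V_z(\sigma)=\frac12Q(z)\sigma^2-U_z(\sigma)$. Since $\frac12Q(z)\sigma^2-C_0\eps|z|(1+\sigma^2)$ is convex,
\begin{equation}\label{eq.V}
 z\cdot\varphi\le V_z(\sigma)\le C_0\eps|z|(1+\sigma^2)\qquad\text{for }(\sigma,\varphi)\in\Sigma_\infty .
\end{equation}
In particular $|V_z|\le C\eps|z|$ on $[-2,2]$.

\begin{lemma}\label{lem.blowup}
Let $\zeta$ and $\chi$ be smooth and compactly supported in $(-2,2)$, with values in $\RR^{d-1}$ and $\RR$ respectively. Then
\begin{equation}\label{eq.blowup}
 \Bigl|\int_G\int_\RR(z\cdot\zeta+\chi V_z)\,U_z''(\mathrm d\sigma)\,w(z)\dd z\Bigr|\le C\eps^2\bigl(\|\zeta\|_\infty+\eps\|\chi\|_\infty\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_i+r_ip_i\sigma+r_i^2(\frac12\kappa\sigma^2+\varphi)$, where $h_i,p_i\to0$. Replace $x'$ by the variable $t=(x'-a_i+(z-h_i)\cdot p_i)/r_i$. Expanding the square gives
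\begin{equation}\label{eq.expand}
 \tfrac12|x-y|^2=c_i(x)+r_i^2\bigl[\tfrac12Q(z)\sigma^2-z\cdot\varphi-t\sigma+o(1)(1+\sigma^2)\bigr].
\end{equation}
The term $o(1)$ comes from $|h|^2/2$. It does not depend on $x$, and it tends to $0$ as $i\to\infty$ and $s\to0$. Apply \eqref{SC} to the normal field $\xi=\zeta(\sigma)+\chi(\sigma)\varphi$ on $\Sigma\cap Z$, extended by zero:
\[
 \iint(z-h(\pi(x)))\cdot\xi(\pi(x))\,f(x',z)\dd t\dd z=0 .
\]
Suppose that $\pi(x)\in Z$ has $|\sigma|\le2$. Since there are no holes, we can compare it in \eqref{eq.expand} with points above $\sigma\pm1$. This gives
\begin{equation}\label{eq.tbound}
 |t|\le C(|Q(z)|+\eps|z|)+o(1).
\end{equation}
By (H), the integrands are therefore dominated by an integrable function. For fixed $(t,z)$ we have $x\to(0,z)$, and $f(x',z)\to w(z)$ for almost every $z$. There are three cases.

If $z\notin N$, then $\pi(x)$ stays away from $0$ and the integrand is eventually zero.

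The points $z\in N\setminus G$ contribute at most $C\eps^2\|\xi\|_\infty$ in the limit, by \eqref{eq.tbound} and \eqref{eq.layer}.

If $z\in G$, then $0$ is the only nearest point of $(0,z)$ by \eqref{eq.shrink}, so $\pi(x)\to0$. By \eqref{eq.growth} and \eqref{eq.expand}, the coordinates $(\sigma,\varphi)$ of $\pi(x)$ stay bounded, and their limits minimize $\frac12Q\sigma^2-z\cdot\varphi-t\sigma$ on $\Sigma_\infty$. At a minimizer, $t\in\partial U_z(\sigma)$ and $z\cdot\varphi=V_z(\sigma)$. For almost every $t$ the first relation determines $\sigma$, and the map $t\mapsto\sigma$ sends Lebesgue measure to $U_z''$. This proves \eqref{eq.blowup}.
\end{proof}

\subsection{Improvement of flatness}

\begin{proof}[Proof of Proposition~\ref{prop.excess}]
By (c), we may apply Lemma~\ref{lem.blowup} with $a_i=0$ and $\ell_i=0$, for any small $\eps$. Then $\Sigma_\infty=\RR\times\{0\}$ and $V_z=0$, so that
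\begin{equation}\label{eq.balance}
 \Bigl|\int_Gz\,Q\,w\dd z\Bigr|\le C\eps^2 .
\end{equation}
Letting $\eps\to0$ gives \eqref{eq.curvature}.

Suppose that $e$ does not tend to $0$, and fix a small $\eps$ below its upper limit. By (c), there is $r_\eps>0$ such that $e(a,r)\le\eps$ whenever $|a|\le r\le r_\eps$. Choosing nearly maximal radii at which the excess is larger than $\eps$, we find $a_i\to0$ and $r_i<|a_i|$ with
\[
 e(a_i,r_i)>\eps,\qquad e(a_i,r)\le\eps\quad\text{for }2r_i\le r\le r_\eps .
\]
As there are no holes, optimal affine maps at the radii $2^jr_i$ and $2^{j+1}r_i$ differ by at most $5\eps4^jr_i^2$ on the smaller interval. Let $\ell_i$ be optimal at radius $2r_i$. Summing over $j$ gives \eqref{eq.growth}. Comparison with (c) on $\{|s-a_i|\le|a_i|\}$ shows that the coefficients of $\ell_i$ tend to $0$. We thus get a blow-up $\Sigma_\infty$ with
\begin{equation}\label{eq.bad}
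 \inf_{\ell\text{ affine}}\ \sup\{|\varphi-\ell(\sigma)|:(\sigma,\varphi)\in\Sigma_\infty,\ |\sigma|\le1\}\ge\eps .
\end{equation}
Define
\[
 F(\sigma)=\int_Gz\,V_z(\sigma)\,w\dd z,\qquad P(\sigma)=\int_GQ\,V_z(\sigma)\,w\dd z .
\]
Take $\chi=0$ in \eqref{eq.blowup}, and use $U_z''=Q-V_z''$ and \eqref{eq.balance}. We find that $F''$ has total variation at most $C\eps^2$ in $(-2,2)$. So on $[-1,1]$ the map $F$ is within $C\eps^2$ of an affine map.

Next take $\zeta=0$ and a fixed $\chi\ge0$ that equals $1$ on $[-1,1]$. Integration by parts gives
\[
 \int\chi P\dd\sigma+\int_G\int\chi|V_z'|^2\dd\sigma\,w\dd z\le\frac12\int_G\int\chi''V_z^2\dd\sigma\,w\dd z+C\eps^3\le C\eps^2 .
\]
By \eqref{eq.balance}, for $(\sigma,\varphi)\in\Sigma_\infty$ with $|\sigma|\le2$,
\begin{equation}\label{eq.P}
 P(\sigma)=\int_GQ\,(V_z(\sigma)-z\cdot\varphi)\,w\dd z+O(\eps^3),
\end{equation}
and the integrand is nonnegative by \eqref{eq.V}. Therefore $\|P\|_{L^1(-1,1)}\le C\eps^2$ and $\|P'\|_{L^2(-1,1)}\le C\eps$. Averaging over intervals of length $\eps^{2/3}$ yields $|P|\le C\eps^{4/3}$ on $[-1,1]$.

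Let $B=\int_Gz\otimes z\,w\dd z$. For small $\eps$, the set $G$ contains a fixed ball around $0$, so $\|B^{-1}\|\le C$. Let $(\sigma,\varphi)\in\Sigma_\infty$ with $|\sigma|\le1$. We use \eqref{eq.P} where $Q\ge\eps^{1/6}|z|$, and \eqref{eq.layer} and \eqref{eq.V} elsewhere, to get
\[
 |F(\sigma)-B\varphi|\le\int_G|z|\,(V_z(\sigma)-z\cdot\varphi)\,w\dd z\le C\eps^{-1/6}\eps^{4/3}+C\eps\,\eps^{1/6}\le C\eps^{7/6}.
\]
So $\varphi$ is within $C\eps^{7/6}$ of an affine function of $\sigma$. For small $\eps$ this contradicts \eqref{eq.bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,\textup{(4)}]
Near a regular point of dimension one, Proposition~\ref{prop.excess} gives $e(a,r)\le1$ for all small $|a|$ and $r$. Letting $r\to0$ shows that $\Sigma\cap Z$ has exactly one point $(a,h(a))$ above each small $a$. The function $h$ is bounded and satisfies $|h(a+r)-2h(a)+h(a-r)|\le Cr^2$, so it is $C^{1,1}$.

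The set of points near which $\Gamma$ is a $C^{1,1}$ graph is relatively open, and it has full $\nu$-measure by item (2). It is dense because $\Gamma\subset\supp\nu$. Indeed, for $y\in\Gamma$ the ball $B_r(y)$ has positive mass and projects into $B_{2r}(y)$. Equation \eqref{eq.curvature} is part of Proposition~\ref{prop.excess}.
\end{proof}

\section{Conclusion}

Maximizing the mean squared distance produces self-consistent sets without any regularization. Self-consistency by itself forces rectifiability, and for curves it forces partial regularity. Maximality then fixes the dimension and, for $k=1$, the topology. We leave the following questions open.
\begin{itemize}
\item Can symmetry be removed when $k<d-1$? A min-max over sweepouts is the natural substitute for \eqref{Pk}, but we do not know how to carry out the deformation of Proposition~\ref{prop.even} in families.
\item Can the curve of Theorem~\ref{thm.main} have singular points when $d\ge3$? Is its length locally finite?
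\item For $k\ge2$, are the solutions manifolds in a neighborhood of their regular points?
\item When is there a self-consistent curve that plays the role of the first principal axis?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABS} N.~Alon, R.~Boppana and J.~Spencer. An asymptotic isoperimetric inequality. \emph{Geom. Funct. Anal.}, 8:411--436, 1998.

\bibitem{BBGS} R.~Beinert, A.~B\"erd\"ellima, M.~Gr\"af and G.~Steidl. On the dynamical system of principal curves in $\RR^d$. arXiv:2108.00227, 2021.

\bibitem{BS} G.~Buttazzo and E.~Stepanov. Optimal transportation networks as free Dirichlet regions for the Monge--Kantorovich problem. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 2(4):631--678, 2003.

\bibitem{Ca} L.~A. Caffarelli. Some regularity properties of solutions of Monge Amp\`ere equation. \emph{Comm. Pure Appl. Math.}, 44:965--969, 1991.

\bibitem{CDM} A.~Chambolle, V.~Duval and J.~M. Machado. One-dimensional approximation of measures in Wasserstein distance. arXiv:2304.14781, 2023.

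\bibitem{CMP} A.~Chambolle, M.~Morini and M.~Ponsiglione. A nonlocal mean curvature flow and its semi-implicit time-discrete approximation. \emph{SIAM J. Math. Anal.}, 44:4048--4077, 2012.

\bibitem{DF} S.~Delattre and A.~Fischer. On principal curves with a length constraint. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:2108--2140, 2020.

\bibitem{DS1} T.~Duchamp and W.~Stuetzle. Extremal properties of principal curves in the plane. \emph{Ann. Statist.}, 24(4):1511--1520, 1996.

\bibitem{DS2} T.~Duchamp and W.~Stuetzle. Geometric properties of principal curves in the plane. In \emph{Robust Statistics, Data Analysis, and Computer Intensive Methods}, pages 135--152. Springer, 1996.

\bibitem{Fe} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{FF} H.~Federer and W.~H. Fleming. Normal and integral currents. \emph{Ann. of Math.}, 72:458--520, 1960.

\bibitem{HS} T.~Hastie and W.~Stuetzle. Principal curves. \emph{J. Amer. Statist. Assoc.}, 84(406):502--516, 1989.

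\bibitem{KKLZ} B.~K\'egl, A.~Krzy\.zak, T.~Linder and K.~Zeger. Learning and design of principal curves. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 22(3):281--297, 2000.

\bibitem{Ma} J.~M. Machado. Absence of loops for the Wasserstein-$\HH^1$ problem: the concentration/blow-up argument. arXiv:2505.09232, 2025.

\bibitem{Na} S.~B. Nadler, Jr. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{OB} L.~D. O'Brien. On the structure of optimal free Dirichlet regions in mass transportation problems. arXiv:2606.30826, 2026.

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem{Sa} O.~Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32:557--578, 2007.

\bibitem{TF} T.~Tarpey and B.~Flury. Self-consistency: a fundamental concept in statistics. \emph{Statist. Sci.}, 11(3):229--243, 1996.

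\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
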